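\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Decay of superconductivity: a short proof]
{A short proof of the decay of superconductivity\\ away from the magnetic zero set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helffer and Kachmar proved that the Ginzburg-Landau order parameter is exponentially small wherever the applied magnetic field exceeds the local critical value, in the bulk and on the boundary. We give a short proof of their theorem. One gauge invariant identity, obtained by completing squares, replaces the partition of unity, the local approximations of the magnetic potential and the asymptotics of the magnetic Neumann eigenvalue. H\"older continuity of the applied field is not needed.
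\end{abstract}

\maketitle

\section{Introduction}

\subsection{The functional}
Let $\Omega\subset\R^2$ be a smooth, bounded and simply connected domain with inward unit normal $\nu$, and let $B_0\in L^2(\Omega;\R)$. Given $\kappa,H>0$, a pair $(\psi,\Ab)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ has the Ginzburg-Landau energy
\[
\int_\Omega\Big(|D\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+q^2\Big)\,dx\,,
\]
where
\[
D=\nabla-i\kappa H\Ab\qquad\text{and}\qquad q=\kappa H(\curl\Ab-B_0)\,.
\]
Thus $q$ is the difference between the induced and the applied magnetic fields. In this notation, the Ginzburg-Landau equations read
\begin{equation}\label{eq:GL}
\left\{
\begin{aligned}
&-D^2\psi=\kappa^2(1-|\psi|^2)\psi\,,&&-\nabla^\perp q={\rm Im}(\overline\psi\,D\psi)&&\text{in }\Omega\,,\\
&\nu\cdot D\psi=0\,,&&q=0&&\text{on }\partial\Omega\,.
\end{aligned}
\right.
\end{equation}
Solutions are understood in the weak sense. Writing $(z,z')={\rm Re}(\overline z\cdot z')$ for the real inner product of $\C$ or $\C^2$, the equations for $\psi$ mean that
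\begin{equation}\label{eq:weak}
\forall\,v\in H^1(\Omega;\C)\,,\quad
\int_\Omega(D\psi,Dv)\,dx=\kappa^2\int_\Omega(1-|\psi|^2)\,(\psi,v)\,dx\,.
\end{equation}
The $H^1$-norm of $\psi$ depends on the gauge. Following \cite[Sec.~2.4]{HK}, we measure it in the gauge
\begin{equation}\label{eq:gauge}
\Div\Ab=0\ \text{ in }\Omega\,,\qquad \nu\cdot\Ab=0\ \text{ on }\partial\Omega\,.
\end{equation}

\subsection{The case of a constant magnetic field}
Take $B_0=1$, $H=b\kappa$ and $\kappa$ large. Superconductivity leaves the bulk when $b>1$ and leaves the boundary when $b>\Theta_0^{-1}$ (cf.\ \cite{FH,Pan}). Here
\begin{equation}\label{eq:Theta0}
\Theta_0=\inf_{\xi\in\R}\ \inf_{\|v\|_2=1}\int_0^\infty\big(|v'(s)|^2+(s-\xi)^2|v(s)|^2\big)\,ds
\end{equation}
is the de\,Gennes constant, which satisfies $0<\Theta_0<1$ \cite[Sec.~3.2]{FH}. Bonnaillie-No\"el and Fournais \cite{BF} obtained the exponential decay in the bulk by combining Agmon's method \cite{Ag} with a commutator inequality applied to the induced field. They control $q$ through a preliminary estimate showing that $\|\psi\|_2$ is small. No such estimate is available when part of the bulk remains superconducting.

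\subsection{The case of a variable magnetic field}
Helffer and Kachmar \cite[Thm.~1.3]{HK} proved that both thresholds are local, for any H\"older continuous $B_0$, which may vanish and change sign. Piecewise constant fields are studied in \cite{As,AK}.

The proof in \cite{HK} covers $\Omega$ by discs of radius $\kappa^{-\rho}$. In each disc, two gauge transformations bring $\Ab$ close to the potential of a constant field. The errors are controlled by Schauder estimates and by a H\"older estimate of Attar \cite{Att}, and are balanced by a choice of three exponents. The constant $\Theta_0$ then comes from the strong field asymptotics of the magnetic Neumann eigenvalue \cite{HM,LP}, whose proof requires another localization, boundary coordinates and a comparison with the half-plane.

\subsection{Main result}
For $B_0\in C^0(\overline\Omega)$ and $b>0$, we set
\[
\mathcal U(b)=\{x\in\Omega~:~b\,|B_0(x)|>1\}\cup\{x\in\partial\Omega~:~\Theta_0\,b\,|B_0(x)|>1\}\,.
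\]

\begin{thm}\label{thm:main}{\bf[Exponential decay in the bulk and up to the boundary]}\\
Let $B_0\in C^0(\overline\Omega)$, let $b>0$, and let $O$ be an open set with $\overline O\subset\mathcal U(b)$. One can find positive constants $\kappa_0$, $C$ and $\alpha_0$ such that, for $\kappa\geq\kappa_0$ and $H=b\kappa$, every solution $(\psi,\Ab)$ of \eqref{eq:GL} in the gauge \eqref{eq:gauge} satisfies
\[
\|\psi\|_{H^1(O)}\leq C\,e^{-\alpha_0\kappa}\,.
\]
\end{thm}

This contains both assertions of \cite[Thm.~1.3]{HK}, the first one being the case $\overline O\subset\Omega$. The asymptotics of the $L^4$-norm in \cite{HK} are separate results, which we do not discuss.

Our proof works with the magnetic field and never approximates the potential. Its main step is the identity \eqref{eq:identity}, which extends the classical commutator inequality (cf.\ \cite{AHS}) up to the boundary. The commutator is multiplied by a weight $m\in[0,1]$ that vanishes on $\partial\Omega$, and $\Theta_0$ appears on completing the squares. The field enters the identity linearly, so $q$ is disposed of by H\"older's inequality. A single test function in \eqref{eq:weak} then gives the decay.

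\begin{rem}{\bf[Origin of the ideas]}
The test function is of Agmon's type. The treatment of $q$ follows \cite{BF}, except that we estimate $q$ in $L^4$, which makes the smallness of $\|\psi\|_2$ unnecessary. The weight comes from the method of Correggi and Rougerie \cite{CR} for the surface energy in a constant field. In the notation of Section~\ref{sec:pre}, $-mf^2$ and $(1-m)f^2$ are the linear versions of their potential and cost functions, and the positivity of the latter is already noted in \cite[Sec.~3.2]{CR}. They use these functions after fixing a gauge and passing to boundary coordinates. What we add is an identity that holds in $\Omega$ itself, for an arbitrary $H^1$ potential.
\end{rem}

Section~\ref{sec:pre} contains the identity and the resulting lower bound on the kinetic energy. Theorem~\ref{thm:main} is proved in Section~\ref{sec:decay}.

\section{Preliminaries}\label{sec:pre}

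We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $d(x)=\dist(x,\partial\Omega)$. We fix $d_0>0$ such that $d$ is smooth on $\{x\in\overline\Omega:d(x)\leq2d_0\}$. Apart from the Poincar\'e inequality, we need three textbook inequalities (cf.\ \cite{FH} for the last two):
\begin{equation}\label{eq:standard}
\|v\|_4^2\leq C\|v\|_2\|v\|_{H^1(\Omega)}\,,\qquad
\big|\nabla|v|\big|\leq|Dv|\,,\qquad
\|\Ab\|_{H^1(\Omega)}\leq C\|\curl\Ab\|_2\,.
\end{equation}
The first two (Ladyzhenskaya and diamagnetic) hold for all $v\in H^1(\Omega;\C)$. The third holds under \eqref{eq:gauge}, and serves only to pass from $D\psi$ to $\nabla\psi$ at the very end.

\subsection{A Riccati equation}

\begin{lem}\label{lem:w}
There exist $t_0\in\R$ and a smooth function $w$ on $[t_0,\infty)$ such that
\[
w'=w^2-t^2+\Theta_0\,,\qquad w\geq0\,,\qquad 0\leq w'\leq1\,,\qquad w'(t_0)=0\,.
\]
\end{lem}

\begin{proof}
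Let $p=\frac12(1-\Theta_0)>0$. We use the classical integral formula for a parabolic cylinder function,
\[
f(t)=e^{-t^2/2}G(t)\,,\qquad G(t)=\int_0^\infty s^{p-1}e^{-st-s^2/4}\,ds\qquad(t\in\R)\,.
\]
Integrating $\partial_s(s^pe^{-st-s^2/4})$ over $(0,\infty)$ gives $G''=2tG'+2pG$, that is, $f''=(t^2-\Theta_0)f$. Since $f>0$, the function $w=-f'/f$ solves the Riccati equation on $\R$. By the Cauchy-Schwarz inequality, $G'^2\leq GG''$, so that $w'=1-(\log G)''\leq1$.

The functions $wf^2=-ff'$ and $w'f^2=f'^2-(t^2-\Theta_0)f^2$ tend to $0$ at $+\infty$. Differentiating them, we find
\[
(wf^2)(t)=\int_t^\infty\big(f'(s)^2+(s^2-\Theta_0)f(s)^2\big)\,ds\,,\qquad
(w'f^2)(t)=\int_t^\infty2s\,f(s)^2\,ds\,.
\]
The first integral is non-negative, by \eqref{eq:Theta0} with $\xi=-t$. Hence $w\geq0$ and $f$ is non-increasing. The second integral is positive for $t\geq0$ and increasing for $t\leq0$. It tends to $-\infty$ as $t\to-\infty$, because $f(s)\geq f(0)$ for $s\leq0$. We take for $t_0$ its unique zero.
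\end{proof}

\subsection{The magnetic Laplacian}

\begin{lem}\label{lem:ml}
Let $\ab\in H^1(\Omega;\R^2)$, $B=\curl\ab$, $u\in H^1(\Omega;\C)$ and $\mu>0$.
\begin{enumerate}
\item If $u\in H^1_0(\Omega;\C)$, then
\[
\|(\nabla-i\ab)u\|_2^2\geq\int_\Omega B|u|^2\,dx\,.
\]
\item If $u=0$ on $\{d>d_0\}$, then, with $C$ depending only on $\Omega$,
\[
\|(\nabla-i\ab)u\|_2^2\geq\int_\Omega\Big(\Theta_0\mu^2-(\mu^2-B)_+-C(\mu+\mu^2d)\Big)|u|^2\,dx\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^1(\Omega)\subset L^4(\Omega)$, all the terms are continuous in $(u,\ab)\in H^1\times H^1$. We may therefore take $u$ and $\ab$ smooth on $\overline\Omega$, with $u$ supported in $\Omega$ for Item~(1) and in $\{d<2d_0\}$ for Item~(2). In this proof, $D=\nabla-i\ab$ and $j={\rm Im}(\overline u\,Du)$. From $[D_1,D_2]=-iB$ we get
\begin{equation}\label{eq:curlj}
\curl j=2\,{\rm Im}\big(\overline{D_1u}\,D_2u\big)-B|u|^2\,.
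\end{equation}
Thus $\curl j\leq|Du|^2-B|u|^2$, and Item~(1) follows by integration.

For Item~(2), let $m=w'$ and $h=w-tm$. The Riccati equation gives
\[
m'=2(mw-t)\,,\qquad h'=-tm'\,,\qquad h'+m-\Theta_0=w^2+t^2-2tmw\,.
\]
From now on, these functions are evaluated at $t=t_0+\mu\,d(x)$. We extend the normal by $\nu=\nabla d$, and put
\[
\tau=(-\nu_2,\nu_1)\,,\qquad X=\nu\cdot Du\,,\qquad Y=-i\,\tau\cdot Du\,.
\]
The frame $(\nu,\tau)$ is orthonormal and direct, so
\[
|Du|^2=|X|^2+|Y|^2\,,\quad {\rm Im}\big(\overline{D_1u}\,D_2u\big)=(X,Y)\,,\quad
\tau\cdot j=(u,Y)\,,\quad \nu\cdot\nabla|u|^2=2(u,X)\,.
\]
Consider
\[
S=|X+\mu wu|^2+|Y+\mu tu|^2-2m\,(X+\mu wu\,,\,Y+\mu tu)\,,
\]
which is non-negative because $0\leq m\leq1$. Expanding $S$, and using \eqref{eq:curlj} and the product rule, we obtain
\begin{align*}
S&=|Du|^2-2m(X,Y)-\mu m'(u,Y)+2\mu h(u,X)+\mu^2(h'+m-\Theta_0)|u|^2\,,\\
\curl(mj)&=2m(X,Y)+\mu m'(u,Y)-mB|u|^2\,,\\
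\Div(\mu h|u|^2\nu)&=2\mu h(u,X)+(\mu^2h'+\mu h\,\Delta d)|u|^2\,.
\end{align*}
Adding the first two lines and subtracting the third yields
\begin{equation}\label{eq:identity}
|Du|^2-\Big(\Theta_0\mu^2+m(B-\mu^2)+\mu h\,\Delta d\Big)|u|^2=S+\curl(mj)-\Div(\mu h|u|^2\nu)\,.
\end{equation}
On $\partial\Omega$ we have $m=0$ and $h=w(t_0)$, and $\nu$ points inward. The integral of the right side is therefore
\[
\int_\Omega S\,dx+\mu\,w(t_0)\int_{\partial\Omega}|u|^2\,ds\geq0\,.
\]
It remains to observe that $\Delta d$ is bounded on $\{d\leq2d_0\}$, and that $0\leq m=w'\leq1$ implies $m(B-\mu^2)\geq-(\mu^2-B)_+$ and $|h|\leq w+|t|\leq w(t_0)+|t_0|+2\mu d$.
\end{proof}

\subsection{Universal bounds on the solutions}
The next bounds are standard (cf.\ \cite[Ch.~10]{FH}). We include their proof.

\begin{lem}\label{lem:apriori}
Every solution of \eqref{eq:GL} satisfies $|\psi|\leq1$ and $\|q\|_4\leq C\kappa$, with $C$ depending only on $\Omega$.
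\end{lem}

\begin{proof}
Take $v=(1-|\psi|^{-1})_+\psi$ in \eqref{eq:weak}. Both integrands vanish a.e.\ on $\{|\psi|\leq1\}$. On $\{|\psi|>1\}$, the left one equals $(1-|\psi|^{-1})|D\psi|^2+|\psi|^{-1}|\nabla|\psi||^2\geq0$ and the right one is negative. Hence $|\psi|\leq1$ a.e. The equation for $q$ and the choice $v=\psi$ now give
\[
\|\nabla q\|_2\leq\|D\psi\|_2\leq\kappa|\Omega|^{1/2}\,.
\]
As $q=0$ on $\partial\Omega$, the Poincar\'e inequality and \eqref{eq:standard} yield $\|q\|_4\leq C\kappa$.
\end{proof}

\subsection{Lower bound on the kinetic energy}
Fix $x_0\in\overline\Omega$. We put $\theta=1$ if $x_0\in\Omega$, $\theta=\Theta_0$ if $x_0\in\partial\Omega$, and
\[
\Omega_r=\{x\in\Omega~:~|x-x_0|<r\}\,,\qquad N(u)=\|Du\|_2^2+\kappa^2\|u\|_2^2\,.
\]

\begin{Ass}\label{ass}
The constants $b,\beta>0$ satisfy $\Lambda:=\theta\,b\,\beta>1$, and $B_0\in L^2(\Omega)$ satisfies $B_0\geq\beta$ a.e.\ near $x_0$.
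\end{Ass}

\begin{prop}\label{prop:coercive}
Under Assumption~\ref{ass}, there exist $r,\eta,\kappa_0>0$ with the following property. If $\kappa\geq\kappa_0$, $H\geq b\kappa$, $(\psi,\Ab)$ solves \eqref{eq:GL}, and $u\in H^1(\Omega;\C)$ vanishes outside $\Omega_{2r}$, then
\begin{equation}\label{eq:coercive}
\|Du\|_2^2-\kappa^2\|u\|_2^2\geq\eta\,N(u)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa\geq1$. We have $\|u\|_2^2\leq\kappa^{-2}N(u)$, and the first two inequalities in \eqref{eq:standard} give $\|u\|_4^2\leq C\|u\|_2\,\big\||u|\big\|_{H^1(\Omega)}\leq C\kappa^{-1}N(u)$. So, by Lemma~\ref{lem:apriori},
\[
\int_\Omega|q|\,|u|^2\,dx\leq\|q\|_4\|u\|_4\|u\|_2\leq C\kappa^{-1/2}N(u)\,.
\]
Take $r$ so small that $2r<d_0$, that $B_0\geq\beta$ a.e.\ in $\Omega_{2r}$, and that $2r<d(x_0)$ if $x_0\in\Omega$. With $\ab=\kappa H\Ab$ and $\mu^2=b\beta\kappa^2$, we have $B=\kappa HB_0+q\geq\mu^2-|q|$ in $\Omega_{2r}$. We apply Item~(1) of Lemma~\ref{lem:ml} if $x_0\in\Omega$, and Item~(2) if $x_0\in\partial\Omega$. In both cases,
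\[
\|Du\|_2^2-\Lambda\kappa^2\|u\|_2^2\geq-C(\kappa^{-1/2}+r)N(u)\,,
\]
where $C$ depends only on $\Omega$ and $b\beta$. It follows that
\begin{align*}
(\Lambda+1)\big(\|Du\|_2^2-\kappa^2\|u\|_2^2\big)&=(\Lambda-1)N(u)+2\big(\|Du\|_2^2-\Lambda\kappa^2\|u\|_2^2\big)\\
&\geq\big(\Lambda-1-2C(\kappa^{-1/2}+r)\big)N(u)\,.
\end{align*}
For $r$ small and $\kappa$ large, this gives \eqref{eq:coercive} with $\eta=\frac{\Lambda-1}{2(\Lambda+1)}$.
\end{proof}

\section{Exponential decay}\label{sec:decay}

\subsection{Decay near a point}
The following statement covers interior and boundary points together. It requires neither a choice of gauge nor the continuity of $B_0$.

\begin{thm}\label{thm:local}{\bf[Local exponential decay]}\\
Under Assumption~\ref{ass}, there exist $r,\varepsilon,\kappa_0>0$ such that, for $\kappa\geq\kappa_0$ and $H\geq b\kappa$, every solution of \eqref{eq:GL} satisfies
\[
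\int_{\Omega_r}\big(|\psi|^2+\kappa^{-2}|D\psi|^2\big)\,dx\leq\frac{|\Omega|}{(e^{\varepsilon r\kappa}-1)^2}\,.
\]
\end{thm}

\begin{proof}
For a real Lipschitz function $g$, we have $(D\psi,D(g^2\psi))=|D(g\psi)|^2-|\psi\nabla g|^2$. Hence \eqref{eq:weak} with $v=g^2\psi$ gives
\begin{equation}\label{eq:agmon}
\|D(g\psi)\|_2^2-\kappa^2\|g\psi\|_2^2\leq\|\psi\nabla g\|_2^2\,.
\end{equation}
Take $r,\eta,\kappa_0$ from Proposition~\ref{prop:coercive}, and choose
\[
g=e^{\varepsilon\kappa\varphi}-1\,,\qquad \varphi(x)=\min\big(r,(2r-|x-x_0|)_+\big)\,,\qquad\varepsilon=\tfrac12\sqrt\eta\,.
\]
Then $g$ vanishes outside $\Omega_{2r}$, and $|\nabla g|^2\leq\varepsilon^2\kappa^2(g+1)^2\leq\frac\eta2\kappa^2(g^2+1)$. By \eqref{eq:coercive}, \eqref{eq:agmon} and $|\psi|\leq1$,
\[
\eta\,N(g\psi)\leq\frac\eta2\big(N(g\psi)+\kappa^2|\Omega|\big)\,.
\]
Thus $N(g\psi)\leq\kappa^2|\Omega|$. This proves the theorem, since $g$ equals the constant $e^{\varepsilon r\kappa}-1$ on $\Omega_r$.
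\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The map $(\psi,\Ab,B_0)\mapsto(\overline\psi,-\Ab,-B_0)$ preserves \eqref{eq:GL}, $|\psi|$ and $|D\psi|$. Up to this symmetry, Assumption~\ref{ass} holds at each $x_0\in\mathcal U(b)$, by continuity, with $\beta$ slightly smaller than $|B_0(x_0)|$. Finitely many of the discs given by Theorem~\ref{thm:local} cover the compact set $\overline O$. So there is $\gamma>0$ such that, for large $\kappa$,
\[
\|\psi\|_{L^2(O)}+\|D\psi\|_{L^2(O)}\leq Ce^{-\gamma\kappa}\,.
\]
For $H=b\kappa$, \eqref{eq:standard} and Lemma~\ref{lem:apriori} give $\|\kappa H\Ab\|_4\leq C\|\kappa HB_0+q\|_2\leq C\kappa^2$. Since $|\psi|\leq1$, we also have $\|\psi\|_{L^4(O)}\leq\|\psi\|_{L^2(O)}^{1/2}$. Therefore
\[
\|\nabla\psi\|_{L^2(O)}\leq\|D\psi\|_{L^2(O)}+\|\kappa H\Ab\|_4\,\|\psi\|_{L^4(O)}\leq C\kappa^2e^{-\gamma\kappa/2}\,,
\]
and Theorem~\ref{thm:main} holds with $\alpha_0=\gamma/4$.\qed

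\begin{rem}{\bf[Weighted estimates]}
In \cite{HK}, the main theorem is deduced from two weighted estimates \cite[Thm.~3.1]{HK}. We did not need them, but they can be recovered. Let $B_0$ be continuous, fix $\sigma>0$ and $0<c_1<c_2$, and let $c_1\kappa\leq H\leq c_2\kappa$. Put $\lambda=\kappa/H+\sigma$ and $\omega(s)=\{x\in\Omega:|B_0(x)|>s\}$. Both estimates have the form
\[
\int_Ee^{2\varepsilon\kappa\varphi}\big(|\psi|^2+\kappa^{-2}|D\psi|^2\big)\,dx\leq C\kappa^{-1}\qquad(\varepsilon\text{ small, }\kappa\text{ large}).
\]

In the estimate up to the boundary, $E\subset\omega(\lambda/\Theta_0)$ and $\varphi\leq{\rm diam}\,\Omega$. We can choose $b$ in a fixed finite set so that $\kappa/H\leq1/b\leq\kappa/H+\sigma/2$. Then $E$ lies in the compact subset $\{\Theta_0|B_0|\geq1/b+\sigma/2\}$ of $\mathcal U(b)$, where the decay given by Theorem~\ref{thm:local} absorbs the weight.

In the interior estimate, $\varphi=\dist(\cdot,\R^2\setminus\omega(\lambda))\leq d$ and $E=\{\sqrt{\kappa H}\,\varphi\geq1\}$. By symmetry, it suffices to treat $E\cap\{B_0>0\}$. The uniform continuity of $B_0$ provides a cut-off $0\leq\chi\leq1$ with $|\nabla\chi|\leq C$, equal to $1$ on $\{B_0>\lambda\}$ and supported in $\{B_0\geq\lambda-\sigma/2\}$. Take $g=\chi\min(1,\sqrt{\kappa H}\,d)\,e^{\varepsilon\kappa\varphi}$. Then $g\psi\in H^1_0(\Omega)$, and $\kappa HB_0\geq(1+c_1\sigma/2)\kappa^2$ on its support. So \eqref{eq:coercive} holds for $g\psi$, by the interior case of its proof, in which the size of the support plays no role. Moreover,
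\[
|\nabla g|\leq\varepsilon\kappa g+C+C\kappa\,\mathbf 1_{\{\sqrt{\kappa H}\,d<1\}}\,,\qquad\text{whence}\qquad
\|\psi\nabla g\|_2^2\leq2\varepsilon^2N(g\psi)+C\kappa\,.
\]
Now \eqref{eq:agmon} gives $N(g\psi)\leq C\kappa$, and the estimate follows from $gD\psi=D(g\psi)-\psi\nabla g$.
\end{rem}

\end{document}
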